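\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Bouncing ball modes in any dimension]
{Bouncing ball modes for Sinai billiards in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{in}

The purpose of this note is to show that a Sinai billiard, although it has no elliptic orbit, can trap waves to infinite order. As a consequence we obtain, in every dimension, Sinai billiards with eigenfunctions that concentrate entirely on trajectories which never collide with the obstacle.

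We write points of $\TT^d=(\RR/2\pi\ZZ)^d$, $d\geq2$, as $(x,y)$ with $x\in\RR/2\pi\ZZ$ and $y\in\TT^{d-1}$. An obstacle is an open set $\OO\subset\TT^d$ with smooth boundary, and $\Delta$ is the Dirichlet Laplacian on $S=\TT^d\setminus\overline\OO$. We say that $\OO$ has a \emph{channel of order $p$} if, for some $0<a<\pi$, the slab $\{|x|\leq a\}$ meets $\overline\OO$ only at the two \emph{tips} $(\pm a,0)$, and near the tips
\[
\OO=\{|x|>a+w(y)\},\qquad w(y)=w_p(y)+O(|y|^{p+1}).
\]
Here $w$ is smooth and $w_p$ is a homogeneous polynomial of degree $p$, positive for $y\neq0$. We always assume that
\begin{equation}
\label{eq:p}
p>6\ \text{ if } d=2,\qquad p>6+3\cdot2^d\ \text{ if } d\geq3 .
\end{equation}
The example to keep in mind is
\begin{equation}
\label{eq:ex}
\OO_r=\Big\{\frac{(x-\pi)^2}{r^2}+\frac{|y|^p}{r^p}<1\Big\},\qquad 0<r<\pi,\quad p\text{ even}.
\end{equation}
It is algebraic and strictly convex, and its curvature is positive except at the two tips. We prove the following.
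\begin{itemize}
\item For every $r$ there are quasimodes with error $O(\lambda^{-\infty})$ supported in a shrinking neighbourhood of the channel (Theorem \ref{t:1}).
\item For almost every $r$ there is a sequence of eigenfunctions whose defect measures are carried by collisionless trajectories. In particular quantum unique ergodicity fails, in every dimension (Theorem \ref{t:2}).
\item There are strictly convex obstacles for which a sequence of normalized eigenfunctions is $O(\lambda^{-\infty})$ on a fixed open set touching the obstacle (Theorem \ref{t:3}).
\end{itemize}

Burq and Zworski \cite{BZ} proved that eigenfunctions of a planar Sinai billiard have mass bounded from below in any neighbourhood of the whole obstacle. Theorem \ref{t:3} shows that near a part of the obstacle even a polynomial lower bound can fail. This differs from the stadium, where the mass in the wings is at least polynomial \cite{BHW}, \cite{HM}.

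Following an observation of Zelditch \cite{Ze}, Hassell \cite{Ha} proved that almost every stadium fails to be quantum uniquely ergodic. Recently Li and Liu \cite{LL} showed that this failure is visible in physical space, and Li and Zworski \cite{LZ} obtained eigenfunctions concentrating entirely on bouncing ball orbits for almost every stretched stadium. These results are two dimensional for a definite reason. The method needs quasimodes whose error is at most the mean spacing of eigenvalues, which is $\lambda^{2-d}$. The usual bouncing ball quasimodes have error $O(1)$, and those of \cite{LZ} have error $o(1)$. To our knowledge no Sinai billiard in dimension $d\geq3$ was known to violate quantum unique ergodicity.

The standard source of quasimodes of infinite order is an elliptic orbit \cite{Ra}. Here we use self-imaging instead. A beam which crosses the channel at a small angle spreads over many periods of the torus. The phases which cause this spreading matter only modulo $2\pi$, and we choose the angle and the frequency so that, modulo $2\pi$, they describe a small spreading with the opposite sign. For such a beam the convex tips act as the focusing mirrors of a stable resonator. Self-imaging is the Talbot effect of optics \cite{BK}. It is also the quantum resonance of the kicked rotor \cite{IS}, and the idea that a nearby ``pseudo-classical'' dynamics can be stable when the true one is not appears in the physics literature in \cite{FGR}.

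\section{Preliminaries}
\label{pr}

We collect four facts. The first two enter the construction of quasimodes, and the last two the passage to eigenfunctions. We put $D=d-1$ and write $\Sch$ for the Schwartz space on $\RR^D$.

The operator $H=-\Delta_z+w_p(z)$ on $L^2(\RR^D)$ has discrete spectrum. Its lowest eigenvalue $\gamma_0$ is simple, with a normalized eigenfunction $\psi_0\in\Sch$, and $H-\gamma_0$ has a continuous inverse on $\Sch\cap\psi_0^\perp$; see \cite[Chapter IV]{Sh}. The bounds are uniform when $w_p$ ranges over a compact set of positive homogeneous polynomials.

\begin{prop}
\label{p:osc}
Let $R_1,R_2$ be operators on $\Sch$ which depend on $\eps\in(0,1)$ and, in a $C^1$ way, on finitely many parameters. Suppose that they and their first derivatives in the parameters form equicontinuous families. Then for every $N$ there are $\psi=\psi_0+O_\Sch(\eps)$ and $\gamma\in\mathbb C$, bounded in $C^1$ as a function of the parameters, such that
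\[
(H+\eps R_1)\psi-\gamma(1+\eps R_2)\psi=O_\Sch(\eps^N).
\]
\end{prop}

\begin{proof}
Put $\psi=\sum_{j<N}\eps^j\psi_j$ and $\gamma=\sum_{j<N}\eps^j\gamma_j$, where for $j\geq1$
\[
(H-\gamma_0)\psi_j=\sum_{i=1}^j\gamma_i\psi_{j-i}
+\sum_{i=0}^{j-1}\gamma_iR_2\psi_{j-1-i}-R_1\psi_{j-1},\qquad\psi_j\perp\psi_0 .
\]
The number $\gamma_j$ is chosen to make the right hand side orthogonal to $\psi_0$. By induction $\gamma_j$ and $\psi_j$ are bounded, with their first derivatives, uniformly in $\eps$.
\end{proof}

The next statement says that, modulo integer matrices, a matrix of rank one can be close to a negative multiple of the identity. Put $A=0$ if $d=2$ and $A=2^{d-2}$ if $d\geq3$, so that \eqref{eq:p} reads $p>6+12A$.

\begin{prop}
\label{p:ar}
For $0<\tau<1/2$ and $T\geq2$ there are $b\in\RR^D$ and a symmetric integer matrix $Q$ such that
\[
\tfrac12\leq|b|\leq C_dT^A,\qquad|b_ib_j+\tau\delta_{ij}-Q_{ij}|\leq C_d/T .
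\]
\end{prop}

\begin{proof}
If $D=1$ take $b=\sqrt{1-\tau}$. Otherwise we look for $b_i=s^{2^{i-1}}$ with $s\in[T,T+1/T]$. The products $b_ib_j$, $i\leq j$, are powers $s^f$ with distinct integer exponents $2\leq f\leq2^D$. We treat them in increasing order.

Suppose that $s$ has been confined to an interval of length $T^{-f'}$, where initially $f'=1$, and let $f>f'$ be the next exponent. On the left half of this interval $s^f$ increases by at least $\frac12fT^{f-1-f'}\geq1$. It therefore takes the required value modulo $1$ at some point $s_*$ there. On $[s_*,s_*+T^{-f}]$ it varies by at most $C_d/T$, and we continue with this interval.
\end{proof}

By a \emph{smooth family} of obstacles we mean the images $\OO_r$ of one obstacle under diffeomorphisms of $\TT^d$ depending smoothly on $r$ in a compact interval $J$. We write $S_r$ for the billiard and $V_r$ for the normal velocity of $\partial\OO_r$, counted positively when the obstacle grows. The following is a form of Hassell's argument \cite{Ha}, adapted to very accurate quasimodes whose energy moves with $r$.

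\begin{prop}
\label{p:ha}
For every smooth family there is $C$ with the following property. Let $\Lambda\geq1$, $0<\delta\leq1$ and $0<B\leq\Lambda^2$. Let $E:I\to[0,\Lambda^2]$ be a $C^1$ function on an interval $I\subset J$, such that $|E'|\leq B$ and $E(r)$ is within $\delta$ of the spectrum of $-\Delta$ on $S_r$ for all $r\in I$. Then for $r\in I$ outside a set of measure $C\Lambda^{2d+2}\delta/B^2$ there is a normalized eigenfunction $u$ on $S_r$, with eigenvalue within $\delta$ of $E(r)$, such that
\[
\int_{\partial\OO_r}V_r\,|\partial_\nu u|^2\,d\sigma\leq3B .
\]
\end{prop}

\begin{proof}
Let $E_1(r)\leq E_2(r)\leq\dots$ be the eigenvalues. Only the indices $j\leq C\Lambda^d$ matter, and for these $E_j\leq C\Lambda^2$ on $J$. After a change of variables and multiplication by the square root of the Jacobian, the $E_j(r)$ are the eigenvalues of quadratic forms $q_r$ on a fixed space $H^1_0\subset L^2$. These forms satisfy
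\[
|\partial_r^lq_r(u)|\leq C\big(q_{r'}(u)+\|u\|^2\big),\qquad l\leq2,\quad r,r'\in J .
\]
By first order perturbation theory \cite{Ka} and Hadamard's formula, the right derivative $E_j'(r)$ equals $\int V_r|\partial_\nu u|^2d\sigma$ for some normalized eigenfunction $u$ with eigenvalue $E_j(r)$.

The sum $E_1+\dots+E_j$ is the minimum of $\sum_{i\leq j}q_r(u_i)$ over orthonormal systems. We may restrict the minimum to systems which realize it for some $r'\in J$. It is then a minimum of functions of $r$ whose first two derivatives are $O(\Lambda^{d+2})$, so it becomes concave after subtracting $C\Lambda^{d+2}r^2$. It follows that $E_j'$ has total variation $O(\Lambda^{d+2})$.

Hence $\{E_j'>3B\}$ is covered by $O(\Lambda^{d+2}/B)$ intervals on which $E_j'>2B$. On each of them $(E_j-E)'\geq B$, so that $|E_j-E|\leq\delta$ only on a set of length at most $2\delta/B$. We remove these sets for all $j\leq C\Lambda^d$. For the remaining $r$, any $j$ with $|E_j(r)-E(r)|\leq\delta$ has $E_j'(r)\leq3B$.
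\end{proof}

Finally we need a case of the transport equation of G\'erard and Leichtnam \cite{GL}. We extend eigenfunctions by zero to $\TT^d$ and take their defect measures there, with $h=1/\lambda$; see \cite[Chapter 5]{Zw}. We call $(X,\xi)\in\TT^d\times\mathbb S^{d-1}$ \emph{collisionless} if the line $X+\RR\xi$ does not meet the open set $\OO$. Almost every line is dense, so collisionless points form a closed set of Liouville measure zero.

\begin{prop}
\label{p:me}
Let $u$ run through normalized eigenfunctions, $-\Delta u=\lambda^2u$, with $\lambda\to\infty$ and $\|\partial_\nu u\|_{L^2(\partial\OO)}=O(\lambda^{2/3})$. Then every defect measure $\mu$ of the sequence is a probability measure supported on collisionless points.
\end{prop}

\begin{proof}
Let $f=h\partial_\nu u$ and $P=-h^2\Delta-1$. We have $\|f\|_{L^2}=O(h^{1/3})$. Elliptic regularity and the trace theorem give $\|f\|_{H_h^N}=O(h^{-1/2})$ for all $N$, so by interpolation $f\to0$ in every $H^N_h(\partial\OO)$. By the equation and the boundary condition, the trace of any derivative $(h\partial)^\alpha u$ is a tangential semiclassical differential operator applied to $f$. All these traces therefore tend to zero in $L^2(\partial\OO)$.

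Denote extension by zero by a tilde, and let $G$ be a semiclassical differential operator with principal symbol $\sigma(G)$. Then $G\tilde u-\widetilde{Gu}$ is a finite sum of terms $h(h\partial)^\beta(g\,d\sigma)$ with $g$ bounded in $L^2(\partial\OO)$. After a cutoff to $|hD|\leq R$ such a term is $O_R(h^{1/2})$ in $L^2$. Since $\tilde u$ is bounded in $H^1_h$, we conclude that $\mu$ is a probability measure on $\{|\xi|=1\}$ and that $\langle Gu,u\rangle_{L^2(S)}\to\int\sigma(G)\,d\mu$.

For $F=\varphi(X)(hD)^\alpha$, Green's formula gives
\[
\big|\langle[P,F]u,u\rangle_{L^2(S)}\big|=h\Big|\int_{\partial\OO}(Fu)\,\bar f\,d\sigma\Big|=o(h).
\]
Thus $\int\xi\cdot\partial_X(\varphi\,\xi^\alpha)\,d\mu=0$ for all $\varphi$ and $\alpha$, and $\mu$ is invariant under the free flow on $\TT^d$. As $\mu$ vanishes over $\OO$, the result follows.
\end{proof}

\section{Quasimodes in a channel}
\label{qm}

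\begin{thm}
\label{t:1}
Suppose that $\OO\subset\TT^d$ has a channel of order $p$ satisfying \eqref{eq:p}. Then there are $\lambda_j\to\infty$ and $v_j\in C^\infty(\overline S)$, vanishing on $\partial S$, such that
\[
\|v_j\|_{L^2}=1,\qquad\|(\Delta+\lambda_j^2)v_j\|_{L^2}=O(\lambda_j^{-\infty}),\qquad
\supp v_j\subset\{|x|\leq a+\lambda_j^{-1/3}\}.
\]
\end{thm}

The theorem follows by a diagonal argument from the next proposition, applied to a constant family. In a smooth family with a channel of order $p$ it is understood that $a=a(r)$ and $w=w_r$ depend smoothly on $r$.

\begin{prop}
\label{p:qm}
Let $\OO_r$, $r\in J$, be a smooth family with a channel of order $p$ satisfying \eqref{eq:p}, and let $M>0$. For every sufficiently large integer $t$ and every $r_0\in J$ there is a $C^1$ function $\lambda(r)$ on $\{r\in J:|r-r_0|\leq1/t\}$ with
\[
t^{3/2}/C\leq\lambda\leq Ct^{5/3},\qquad|(\lambda^2)'|\leq Ct^2,
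\]
and for each such $r$ there is a normalized $v\in C^\infty(\overline{S_r})$, vanishing on $\partial S_r$, with
\[
\|(\Delta+\lambda^2)v\|_{L^2}\leq t^{-M},\qquad\supp v\subset\{|x|\leq a+\lambda^{-1/3}\}.
\]
The constant $C$ does not depend on $t$ or $r_0$.
\end{prop}

\begin{proof}
The quasimode will be a sum of plane waves with frequencies $n+m\in\ZZ^D$ in $y$ and $\pm k_m$ in $x$. Here $n$ is fixed, $m$ is of size $K$, and $k_m$ is of size $t$. On each passage through the channel the phase of the beam will change by a small amount $\eps$.

\medskip
\noindent\emph{Step 1: the scales.}
Since $p>6+12A$ we can fix $0<\sigma\leq1/p$ with
\begin{equation}
\label{eq:sig}
(3+6A)(1+\sigma)/p+(2+6A)\sigma\leq\tfrac12 .
\end{equation}
With $a_0=a(r_0)$ put
\[
k_0=a_0t/\pi,\qquad\eps=t^{-\sigma},\qquad K=(2k_0/\eps)^{1/p},\qquad\tau=\eps/(2\pi K^2).
\]
Note that $1/K\leq C\eps$. Proposition \ref{p:ar} with $T=K^2/\eps^2$ gives a vector, which we call $b_*$, and a matrix $Q$. Choose $q\in\ZZ^D$ so that
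\[
b=\frac{\pi q}{a_0\sqrt{2t}}
\]
is within $Ct^{-1/2}$ of $b_*$, and put
\[
n=tq,\qquad\eta=K|n|/t^2,\qquad s_0=1/(t\eta).
\]
Then $|n|\asymp|b|t^{3/2}$ and $\eta\asymp K|b|t^{-1/2}$, with $1/4\leq|b|\leq C(K/\eps)^{2A}$. Condition \eqref{eq:sig} gives $(K|b|)^3\leq C\eps^2t^{1/2}$. Since also $t\eta^2\geq K^2/C$, we obtain
\begin{equation}
\label{eq:small}
t\eta^3\leq C\eps^2,\qquad K\eta\leq C\eps^2,\qquad K^2/t\leq C\eps^2 .
\end{equation}
The second bound controls the effect of replacing $b_*$ by $b$, so that
\begin{equation}
\label{eq:Q}
K^2\,|b_ib_j+\tau\delta_{ij}-Q_{ij}|\leq C\eps^2 .
\end{equation}

We let $k$ vary near $k_0$ and use the two parameters
\[
\varrho=t(r-r_0),\quad|\varrho|\leq1,\qquad\qquad\varkappa=k-k_0,\quad|\varkappa|\leq C_0,
\]
where $C_0$ is fixed in Step 3. We put $\lambda^2=|n|^2+k^2$. The bounds on $b$ give $t^{3/2}/C\leq\lambda\leq Ct^{5/3}$ and
\begin{equation}
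\label{eq:s0}
1/t\ll s_0\ll\lambda^{-1/3}.
\end{equation}

\medskip
\noindent\emph{Step 2: the phase modulo $2\pi$.}
For $|\zeta|\leq2/\eps$ let
\[
Y(\zeta)=\frac{2Kn\cdot\zeta+K^2|\zeta|^2}{k^2},\qquad\kappa(\zeta)=k\sqrt{1-Y(\zeta)}-k .
\]
With $k_m=k+\kappa(m/K)$ we have $k_m^2+|n+m|^2=\lambda^2$. All the estimates of this step remain true after differentiation in $\zeta$. We have $Y=O(\eta\jap\zeta)=O(\eps)$, and hence
\begin{equation}
\label{eq:kap}
\kappa=O(t\eta\jap\zeta),\qquad\partial_k\kappa=\frac k{k+\kappa}-1=O(\eta\jap\zeta).
\end{equation}
Define
\[
\theta(\zeta)=2a\kappa(\zeta)+2\pi Kq\cdot\zeta+2\pi K^2\sum_{i,j}Q_{ij}\zeta_i\zeta_j .
\]
The last two terms belong to $2\pi\ZZ$ when $K\zeta\in\ZZ^D$. Therefore
\begin{equation}
\label{eq:alias}
e^{-2iak_m}=e^{-2iak}\,e^{-i\theta(m/K)},\qquad m\in\ZZ^D,\quad|m|\leq2K/\eps .
\end{equation}
We claim that
\begin{equation}
\label{eq:theta}
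\theta(\zeta)=\eps|\zeta|^2+O(\eps^2\jap\zeta^4),\qquad
\partial_\varrho\theta,\ \partial_\varkappa\theta=O(\eps^2\jap\zeta).
\end{equation}
The second part follows from \eqref{eq:kap} and \eqref{eq:small}, since $\partial_\varrho a=O(1/t)$. It then suffices to prove the first part at $\varrho=\varkappa=0$. There
\[
2a_0\kappa=-a_0k_0Y-\tfrac14a_0k_0Y^2+O(t\eta^3\jap\zeta^3),
\]
and the definitions of $k_0$, $n$ and $b$ give
\begin{align*}
a_0k_0Y&=2\pi Kq\cdot\zeta+O(K^2t^{-1}\jap\zeta^2),\\
\tfrac14a_0k_0Y^2&=2\pi K^2(b\cdot\zeta)^2+O(K^2t^{-1}\jap\zeta^4).
\end{align*}
The linear terms in $\theta$ cancel. By \eqref{eq:Q} the quadratic ones add up to $2\pi K^2\tau|\zeta|^2=\eps|\zeta|^2$, up to $O(\eps^2|\zeta|^2)$. Now \eqref{eq:small} gives \eqref{eq:theta}.

The sign in \eqref{eq:theta} is the point of the construction: $\kappa$ is concave, but $\theta$ is convex near $0$.

\medskip
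\noindent\emph{Step 3: the equation at the tip.}
Let $\MM$ be the class of families of functions $\beta(z,\zeta)$ on $\RR^{2D}$ which, together with their first derivatives in $(\varrho,\varkappa)$, satisfy
\[
|\partial_z^\alpha\partial_\zeta^{\alpha'}\beta|\leq C_{\alpha\alpha'}\jap z^{M_\alpha}\jap\zeta^{M_{\alpha\alpha'}}
\]
uniformly in $t$ and in the parameters. The class is an algebra. Since $M_\alpha$ does not depend on $\alpha'$, integration by parts in $\zeta$ shows that the operators
\[
\Op(\beta)\psi(z)=(2\pi)^{-D}\int e^{iz\cdot\zeta}\beta(z,\zeta)\hat\psi(\zeta)\,d\zeta,\qquad\beta\in\MM,
\]
and their first derivatives in the parameters are equicontinuous on $\Sch$.

Fix $\chi\in C_c^\infty(\{|z|<2\};[0,1])$, equal to $1$ for $|z|\leq1$, and put
\begin{gather*}
\tilde\kappa=\chi(\eps\zeta)\kappa,\qquad
\tilde\theta=\eps|\zeta|^2+\chi(\eps\zeta)(\theta-\eps|\zeta|^2),\\
W(z)=\chi(\eps^{1/p}z)\,w_r(z/K).
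\end{gather*}
Let $w_p$ be the leading part of $w_{r_0}$, so that $k_0w_p(z/K)=\frac12\eps w_p(z)$. The function $W$ and all its derivatives are $O(1/t)$. Taylor's formula and the bound $1/K\leq C\eps$ give
\[
kW\in\tfrac12\eps w_p(z)+\eps^2\MM .
\]
Here the cutoff in $W$ is harmless, because $\eps|z|^p\geq1$ wherever it differs from $1$. By \eqref{eq:theta}, $\tilde\theta\in\eps|\zeta|^2+\eps^2\MM$. By \eqref{eq:kap}, the real function $\tilde\kappa W$ and all its derivatives are $O(\eps^2\jap\zeta)$, uniformly in $z$. Expanding the exponentials we find
\begin{align*}
\beta_+:=e^{i(k+\tilde\kappa)W}&\in1+\tfrac i2\eps w_p+\eps^2\MM,\\
\beta_-:=e^{-i\tilde\theta}e^{-i(k+\tilde\kappa)W}&\in1-i\eps\big(|\zeta|^2+\tfrac12w_p\big)+\eps^2\MM .
\end{align*}
Consequently, for $\gamma\in\mathbb C$,
\[
\Op(\beta_+)-(1+i\eps\gamma)\Op(\beta_-)=i\eps\big(H+\eps R_1-\gamma(1+\eps R_2)\big),
\]
with $R_1,R_2$ as in Proposition \ref{p:osc}. For a large $N$, to be chosen at the end, that proposition gives $\psi=\psi_0+O_\Sch(\eps)$ and $g=1+i\eps\gamma$ such that
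\begin{equation}
\label{eq:tip}
\big(\Op(\beta_+)-g\Op(\beta_-)\big)\psi=O_\Sch(\eps^N).
\end{equation}
Moreover $g=1+O(\eps)$ in $C^1$ as a function of $(\varrho,\varkappa)$.

We now choose $k$. The function $\Phi=2a(r)(k_0+\varkappa)+\arg g$ satisfies
\[
\partial_\varkappa\Phi=2a+O(\eps),\qquad|\partial_\varrho\Phi|\leq C_1,
\]
where for large $t$ the constant $C_1$ does not depend on $C_0$. Take $C_0=(C_1+\pi)/\min_Ja$, and let $l$ be an integer with $|\Phi(0,0)-2\pi l|\leq\pi$. Then the equation $\Phi=2\pi l$ has a $C^1$ solution $\varkappa(\varrho)$ with bounded derivative. With this choice $dk/dr=O(t)$, so that $(\lambda^2)'=O(t^2)$, and
\begin{equation}
\label{eq:rho}
g=\rho\,e^{-2iak},\qquad\rho=|g|.
\end{equation}

\medskip
\noindent\emph{Step 4: the beam.}
Put $c_m=(2\pi K)^{-D}\chi(2\eps m/K)\hat\psi(m/K)$. Comparison with Riemann sums gives
\[
\sum|c_m|\leq C,\qquad\sum|c_m|^2\asymp K^{-D}.
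\]
The finite sum
\[
u_\rho(x,y)=\sum_{m\in\ZZ^D}c_me^{i(n+m)\cdot y}\big(e^{ik_m(x-a)}-\rho\,e^{-ik_m(x+a)}\big)
\]
solves $(\Delta+\lambda^2)u_\rho=0$ on $\RR\times\TT^D$. By \eqref{eq:alias}, \eqref{eq:rho} and the Poisson summation formula,
\begin{equation}
\label{eq:poi}
u_\rho(a+s,y)=e^{in\cdot y}\sum_{l\in\ZZ^D}U\big(s,K(y+2\pi l)\big),
\end{equation}
where
\[
U(s,z)=(2\pi)^{-D}\int e^{iz\cdot\zeta}\big(e^{i(k+\kappa)s}-g\,e^{-i\theta}e^{-i(k+\kappa)s}\big)\chi(2\eps\zeta)\hat\psi(\zeta)\,d\zeta .
\]
For $|s|\leq2s_0$, \eqref{eq:kap} and \eqref{eq:theta} show that $t^{-j}\partial_s^jU(s,\cdot)$ is bounded in $\Sch$ for each $j$. Let $y\in[-\pi,\pi]^D$ and $y_0=\eps^{-1/p}/K$. Since $\eps$ is a negative power of $t$, we obtain the first of the following two estimates.
\begin{itemize}
\item[(i)] For $|x-a|\leq2s_0$ and $|y|\geq y_0$, the function $u_\rho$ and its derivatives are $O(t^{-\infty})$.
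\item[(ii)] For $|y|\leq y_0$ we have $w_r(y)<s_0$, and the function $y\mapsto u_\rho(a+w_r(y),y)$ is $O(t^4\eps^N)$ in $C^2$.
\end{itemize}
To see (ii), note that $w_r(y)=W(Ky)=O(1/t)$ for $|y|\leq y_0$, and recall \eqref{eq:s0}. The terms with $l\neq0$ in \eqref{eq:poi} are $O(t^{-\infty})$. On the support of $\chi(2\eps\zeta)$ we have $\kappa=\tilde\kappa$ and $\theta=\tilde\theta$, and removing this cutoff changes $\psi$ by $O_\Sch(\eps^\infty)$. So the term with $l=0$ is, up to $O(t^{-\infty})$, the left hand side of \eqref{eq:tip} at $z=Ky$. Each derivative in $y$ costs at most $C\lambda\leq t^2$.

Let $\chi_1\in C^\infty(\RR)$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\chi_0\in C^\infty(\RR)$ vanish near $(-\infty,0]$ and equal $1$ on $[a/2,\infty)$. Define
\[
f(y)=\chi_1\big(w_r(y)/s_0\big)\,u_\rho\big(a+w_r(y),y\big)
\]
for $y$ near $0$, and $f=0$ elsewhere. By (i) and (ii), $\|f\|_{C^2}=O(t^4\eps^N)$. On $\overline{S_r}\cap\{0\leq x\leq a+2s_0\}$ put
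\begin{equation}
\label{eq:v}
v=\chi_1\big((x-a)/s_0\big)\,u_\rho(x,y)-\chi_0(x)f(y),
\end{equation}
and put $v=0$ on $\overline{S_r}\cap\{a+2s_0<x\leq\pi\}$.

This is a smooth function. Indeed, if $y\in\supp f$ then $w_r(y)\leq2s_0$, so the points $(x,y)$ with $x$ slightly larger than $a+2s_0$ are inside the obstacle. By construction $v$ vanishes on $\partial\OO_r$. The commutator of $\Delta$ with $\chi_1((x-a)/s_0)$ is supported in $s_0\leq x-a\leq2s_0$. By (ii), the points of $S_r$ in this region have $|y|>y_0$, and there (i) applies. Hence
\begin{equation}
\label{eq:res}
\|(\Delta+\lambda^2)v\|_{L^\infty}=O(t^4\eps^N),\qquad\|v\|_{L^\infty}=O(1).
\end{equation}

\medskip
\noindent\emph{Step 5: conservation of flux.}
We apply Green's formula to $v$ in $S_r\cap\{0<x<\pi\}$. The only boundary term comes from $x=0$, where $v=u_\rho$, and \eqref{eq:res} gives
\[
(2\pi)^D(1-\rho^2)\sum_mk_m|c_m|^2=\operatorname{Im}\int_{x=0}\bar u_\rho\,\partial_xu_\rho\,dy=O(t^4\eps^N).
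\]
The sum on the left is comparable to $tK^{-D}$. Thus $\rho=1+O(t^L\eps^N)$, where here and below $L$ denotes constants independent of $N$. Let $u_1$ be defined as $u_\rho$, with the same $c_m$ and $k_m$ but with $\rho$ replaced by $1$. Then $u_1-u_\rho=O(t^L\eps^N)$ in $C^2$, so (i) and (ii) hold for $u_1$ with errors $O(t^L\eps^N)$. We redefine $f$ and $v$ using $u_1$, and \eqref{eq:res} holds with $t^L$ in place of $t^4$.

Now
\[
u_1=2i\sum_mc_me^{-ik_ma}e^{i(n+m)\cdot y}\sin(k_mx)
\]
is odd in $x$, and $S_r\cap\{|x|\leq a+2s_0\}$ is symmetric. The odd extension of $v$ is therefore smooth on $\overline{S_r}$ and vanishes on $\partial S_r$. By \eqref{eq:s0} it has the required support. Integrating over $|x|<a$ we get $\|v\|^2_{L^2}\geq K^{-D}/C$ when $N$ is large. After normalization the error is $O(t^L\eps^N)=O(t^{L-\sigma N})$, which is at most $t^{-M}$ for large $N$ and $t$.
\end{proof}

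\section{Applications}
\label{app}

The error in Proposition \ref{p:qm} is smaller than the spacing of eigenvalues in any dimension. We can therefore pass to true eigenfunctions.

\begin{thm}
\label{t:2}
Let $\OO_r\subset\TT^d$, $r\in J$, be a smooth family with a channel of order $p$ satisfying \eqref{eq:p}, and suppose that $V_r>0$ on $\partial\OO_r$. Then for almost every $r$ there are normalized eigenfunctions $u_j$ on $S_r$, $-\Delta u_j=\lambda_j^2u_j$, $\lambda_j\to\infty$, such that
\[
\|\partial_\nu u_j\|_{L^2(\partial\OO_r)}\leq C\lambda_j^{2/3}.
\]
Every defect measure of this sequence is a probability measure supported on collisionless points. In particular, for every $d\geq2$ and almost every $r\in(0,\pi)$, the Sinai billiard with obstacle \eqref{eq:ex} is not quantum uniquely ergodic.
\end{thm}

\begin{proof}
For each large $t$ cover $J$ by $O(t)$ intervals as in Proposition \ref{p:qm}, with $M=4d+4$. On each of them $E=\lambda^2$ is within $t^{-M}$ of the spectrum. We apply Proposition \ref{p:ha} with $\Lambda=t^2$, $\delta=t^{-M}$ and $B=Ct^2$. The union of the exceptional sets has measure
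\[
O(t\cdot t^{4d+4}\cdot t^{-M}\cdot t^{-4})=O(t^{-3}).
\]
By the Borel--Cantelli lemma almost every $r$ is exceptional for only finitely many $t$. For the other values of $t$ we get an eigenfunction with frequency $\lambda\geq t^{3/2}/C$ and
\[
\int_{\partial\OO_r}V_r|\partial_\nu u|^2d\sigma\leq Ct^2\leq C'\lambda^{4/3}.
\]
Since $V_r$ is bounded from below, Proposition \ref{p:me} applies. The obstacles \eqref{eq:ex} are dilates of one convex body, so for them $V_r>0$.
\end{proof}

If the tips do not move, neither does the quasimode, and the same argument gives much more.

\begin{thm}
\label{t:3}
{\rm(a)} Let $\OO_r\subset\TT^d$, $r\in J$, be a smooth family with a channel of order $p$ satisfying \eqref{eq:p}. Suppose that $V_r\geq0$ and that $\OO_r$ is independent of $r$ near the tips. Then for almost every $r$ there are normalized eigenfunctions $u_j$ on $S_r$, with $\lambda_j\to\infty$, such that
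\[
\int_{\partial\OO_r}V_r\,|\partial_\nu u_j|^2\,d\sigma=O(\lambda_j^{-\infty}).
\]

{\rm(b)} For every $d\geq2$ there is a smooth strictly convex obstacle $\OO\subset\TT^d$, with positive curvature except at two points, for which the following holds. There are a neighbourhood $\omega$ of a point of $\partial\OO$ and normalized eigenfunctions $u_j$, with $\lambda_j\to\infty$, such that
\[
\|u_j\|_{L^2(\omega\cap S)}=O(\lambda_j^{-\infty}).
\]
The obstacle can be taken arbitrarily close, in $C^\infty$, to any obstacle \eqref{eq:ex}.
\end{thm}

\begin{proof}
(a) For some $\delta_0>0$ the set $\OO_r\cap\{|x|<a+\delta_0\}$ does not depend on $r$. For large $t$, a quasimode constructed for one value of $r$ is therefore a quasimode for all of them. Given $L$, we apply Proposition \ref{p:ha} on $I=J$ with $E$ constant and
\[
\Lambda=t^2,\qquad B=t^{-L},\qquad\delta=t^{-M},\qquad M=4d+2L+6 .
\]
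The exceptional set has measure $O(t^{-2})$. So for almost every $r$, every integer $L$ and all large $t$, there is an eigenfunction with $t\leq\lambda\leq t^2$ and $\int V_r|\partial_\nu u|^2d\sigma\leq3t^{-L}$. A diagonal argument gives the sequence.

(b) Let $\OO'$ be one of the obstacles \eqref{eq:ex}, which we also regard as a convex body in $\RR^d$. Choose $X_0\in\partial\OO'$ such that
\begin{itemize}
\item the normal at $X_0$ is not orthogonal to any nonzero integer vector;
\item the tangent hyperplane at $X_0$ contains no lift of a tip.
\end{itemize}
Each condition excludes a null set of normals. For the second, note that the normals of the supporting hyperplanes through a given point lie on the boundary of a convex cone.

Every half-line in $\TT^d$ which is tangent to $\partial\OO'$ at $X_0$ enters $\OO'$. Otherwise its closure would be a coset of a subtorus of positive dimension which contains $X_0$ and avoids $\OO'$. This coset would be tangent to $\partial\OO'$ at $X_0$, and the normal would be orthogonal to an integer vector.

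By compactness all these half-lines enter $\OO'$ within a bounded length. By the second condition, until then they stay away from the closure of some neighbourhood $\mathcal N$ of the tips. This property persists under small perturbations of $\OO'$ and $X_0$.

Let $\varphi\geq0$ be a smooth function on $\partial\OO'$ which vanishes near the tips and is positive outside a compact subset of $\mathcal N$. Move $\partial\OO'$ by $r\varphi$ along the outward normal. For small $r\geq0$ we obtain strictly convex obstacles, positively curved except at the tips, to which (a) applies. Let $\OO$ be one of them for which the conclusion of (a) holds, and let $X_1\in\partial\OO$ be the image of $X_0$. Every line through $X_1$ reaches $\OO$ along a segment which avoids $\overline{\mathcal N}$. For tangent lines this was just shown, and the others enter $\OO$ at once.

Let $\tilde u_j$ be the extension of $u_j$ by zero. Then $(\Delta+\lambda_j^2)\tilde u_j$ is the measure $\pm\partial_\nu u_j\,d\sigma$ on $\partial\OO$. By (a) it is $O(\lambda_j^{-\infty})$ in $H^{-1}_{\rm loc}(\TT^d\setminus\overline{\mathcal N})$. Outside $\overline{\mathcal N}$ the semiclassical wave front set of $\tilde u_j$ is therefore contained in $\{|\xi|=1\}$ and propagates along straight lines \cite[Chapter 12]{Zw}. It is empty over $\OO$, hence over $X_1$. So $\tilde u_j=O(\lambda_j^{-\infty})$ in $L^2$ near $X_1$.
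\end{proof}

\begin{rem}
The last proof shows that no collisionless trajectory of the billiard \eqref{eq:ex} passes near $X_0$. The eigenfunctions of Theorem \ref{t:2} therefore have mass tending to zero on an open set, and they fail to equidistribute already in physical space.
\end{rem}

\begin{rem}
Theorem \ref{t:1} has no exceptional parameters, and it has a consequence in control theory. Suppose that $\overline\omega$ does not meet the slab $\{|x|\leq a\}$. Then there are no $T$, $N$ and $C$ for which
\[
\|(1-\Delta)^{-N}u_0\|_{L^2(S)}^2\leq C\int_0^T\|e^{is\Delta}u_0\|^2_{L^2(\omega)}\,ds,\qquad u_0\in L^2(S).
\]
Indeed, for $u_0=v_j$ the right hand side is $O(\lambda_j^{-\infty})$, while the left hand side is at least $c\lambda_j^{-4N}$. So the Schr\"odinger equation is not observable from $\omega$ with any finite loss of derivatives. In contrast, by \cite{BZ} it is observable without loss, in the plane, from any neighbourhood of the whole obstacle.
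\end{rem}

\begin{rem}
Ergodicity plays no role in the proofs. Mixing for planar billiards with a channel bounded by a pair of flat points was studied by Zhang \cite{Zh}. For $d\geq3$ the obstacles \eqref{eq:ex} are algebraic and have only two flat points, so we expect the local ergodic theorem of \cite{SC}, \cite{BCST} to give ergodicity. We have not carried out that verification here.
\end{rem}

\begin{rem}
The flatness of the tips is used in \eqref{eq:small}. It makes the range $K$ of frequencies in the beam so small that the cubic term of the phase can be neglected. The bound \eqref{eq:p} for $d\geq3$ comes from Proposition \ref{p:ar} and is unlikely to be optimal. Our method says nothing about spherical obstacles, and it does not remove the exceptional set of $r$ in Theorem \ref{t:2}.
\end{rem}

\end{document}
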